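\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Universality of ESDs of inhomogeneous random matrices\\ without anti-concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

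\begin{document}
\maketitle

\begin{abstract}
We show that the anti-concentration hypothesis can be deleted from the universality theorem of Jain and Silwal for empirical spectral distributions: Pastur's condition alone suffices. We also replace the two-sided bounds on the variances by an expansion condition, which allows profiles supported on sparse graphs. The mean may be any matrix of bounded normalized Hilbert--Schmidt norm. As a consequence, Wood's universality principle for sparse matrices with a deterministic shift holds whenever the average degree tends to infinity.

The main step is a bound on the small singular values of $A-z$. We show that, up to a negligible error, they are controlled by two small principal submatrices whose index sets do not depend on $z$.
\end{abstract}

\section{Introduction}

\subsection{The small singular values of inhomogeneous random matrices}

For a square complex matrix $Z$ with singular values $\sigma_k(Z)$, let $N(Z,\eta)$ count those which are at most $\eta$, and put
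\[
D_T(Z):=\sum_k\Big(\log\frac1{\sigma_k(Z)}-T\Big)_+=\int_T^\infty N(Z,e^{-t})\,dt .
\]
This measures the contribution of the very small singular values to $\log|\det Z|$. Bounding it is the main difficulty in finding the limiting spectrum of a non-Hermitian random matrix.

Throughout, $A=A_n$ is an $n\times n$ matrix with independent complex entries, whose laws may depend on $n$. We write
\[
M:=\E A,\qquad X:=A-M,\qquad s_{ij}:=\E|X_{ij}|^2,\qquad S(I,J):=\sum_{i\in I,\,j\in J}s_{ij},
\]
and call $S=(s_{ij})$ the \emph{variance profile}. In this normalization, the classical case is $s_{ij}=1/n$. We make three assumptions.
\begin{itemize}
\item[(A1)] $\E\|A\|_{\HS}^2\le Kn$ for a constant $K$.
\item[(A2)] (Pastur's, or Lindeberg's, condition.) For every $\epsilon>0$,
\[
\frac1n\sum_{i,j}\E\big[|X_{ij}|^2\one\{|X_{ij}|>\epsilon\}\big]\to0 .
\]
\item[(A3)] (Expansion.) For every sufficiently small $\gamma>0$ there is $\nu>0$ such that, for all large $n$,
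\[
S(I,J)\ge\nu n\qquad\text{whenever }|I|,|J|\ge\gamma n\text{ and }|I|+|J|\ge(1-4\gamma)n .
\]
\end{itemize}
We check in Lemma \ref{lem:examples} that (A3) holds in each of the following cases, where $\alpha,\theta>0$ are fixed:
\begin{itemize}
\item[(a)] $s_{ij}\ge\alpha/n$ for all but $o(n^2)$ pairs $(i,j)$;
\item[(b)] $s_{ij}\ge\alpha/n$ whenever $|i-j|\le\theta n$;
\item[(c)] $S$ is doubly stochastic and its second largest singular value is at most $2/5$.
\end{itemize}

\begin{theorem}\label{thm:small}
Assume (A1)--(A3). Let $\zeta$ be independent of $A$ and uniformly distributed on a fixed disc $\D\subset\C$. Then, for every $\delta>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\Pr\big(D_T(A-\zeta)>\delta n\big)=0 .
\]
\end{theorem}

Estimates of this kind usually rest on a lower bound for the least singular value at each fixed shift. Jain and Silwal \cite{JS} proved such a bound, of optimal order, for uniformly anti-concentrated entries. No such bound holds under (A1)--(A3). Indeed, $X$ may have many zero rows with high probability, and then a suitable $M$ makes $A-z$ singular at any prescribed $z$. For sparse i.i.d.\ matrices, Rudelson and Tikhomirov \cite{RT} and Sah, Sahasrabudhe and Sawhney \cite{SSS} overcome the zero rows by using the graph of nonzero entries together with the fact that the shift is a nonzero scalar. This structure is lost when $M$ is arbitrary.

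Our starting point is that, for a set $B$ of indices, the block of $A-z$ with rows $B^c$ and columns $B$ does not involve $z$. From these blocks we construct one small set $U$ which accounts for the localized almost-null vectors of $A-z$, at all scales. As $U$ does not depend on $z$, its contribution can be integrated over $z$ directly.

\subsection{Universality of ESDs under Pastur's condition}

The \emph{empirical spectral distribution} (ESD) of an $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu_A:=n^{-1}\sum_k\delta_{\lambda_k}$. We say that $\mu_A-\mu_{A'}\to0$ in probability if $\int\phi\,d\mu_A-\int\phi\,d\mu_{A'}\to0$ in probability for every bounded continuous $\phi$.

Consider the model
\begin{equation}\label{eq:model}
A_{ij}=M_{ij}+n^{-1/2}c_{ij}x_{ij},\qquad \|M\|_{\HS}^2=O(n),\qquad 0<\alpha\le c_{ij}\le\beta,
\end{equation}
where $\alpha,\beta$ are constants and the $x_{ij}$ are independent, with mean zero and variance one. For i.i.d.\ $x_{ij}$ with a fixed law and $c_{ij}=1$, Tao and Vu \cite{TVK} proved that the ESD is asymptotically independent of that law. Krishnapur's appendix to \cite{TVK} treats \eqref{eq:model} under Pastur's condition and a Fourier domination hypothesis. Jain and Silwal \cite[Theorem 1.2]{JS} weakened the latter to
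\begin{equation}\label{eq:JS}
\Pr\big(|\widetilde{x_{ij}}|\ge b\big)\ge b\qquad\text{for all }n,i,j,
\end{equation}
where $b>0$ is fixed and $\widetilde x$ is the difference of two independent copies of $x$. Our main result needs no hypothesis of this type.

\begin{theorem}\label{thm:main}
Let $A$ and $A'$ each have independent entries, with the same mean $M$ and the same variance profile $S$. If both satisfy (A1)--(A3), then $\mu_A-\mu_{A'}\to0$ in probability.
\end{theorem}

In the model \eqref{eq:model}, conditions (A1) and (A3) are automatic, and (A2) is Pastur's condition on the $x_{ij}$. Thus the theorem of \cite{JS} remains true with \eqref{eq:JS} deleted. One important class excluded by \eqref{eq:JS} is that of sparse matrices.

\begin{corollary}\label{cor:sparse}
Let $\xi_{ij}$ be copies of a fixed complex random variable of mean zero and variance one, let $\delta_{ij}$ be Bernoulli variables of mean $p_n$, and let $g_{ij}$ be standard complex Gaussians, all independent. If $np_n\to\infty$ and $M$ is deterministic with $\|M\|_{\HS}^2=O(n)$, then
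\[
\mu_{M+(np_n)^{-1/2}(\delta_{ij}\xi_{ij})}-\mu_{M+n^{-1/2}(g_{ij})}\to0\qquad\text{in probability.}
\]
\end{corollary}

Wood \cite{Wood} proved this for $p_n=n^{-1+a}$ with $a>0$ fixed, and asked whether $a$ may tend to zero. The range $np_n\to\infty$ is optimal, since for bounded $np_n$ a positive fraction of the rows of $(\delta_{ij}\xi_{ij})$ vanish. The case $M=0$ is the sparse circular law of \cite{RT,SSS}. More generally, the case $M=0$, $s_{ij}=1/n$ of Theorem \ref{thm:main} is the circular law under Lindeberg's condition, which appears in a preprint of Bai and Hu \cite{BH}. Our proof does not use these results.

For profiles with vanishing entries, Cook, Hachem, Najim and Renfrew \cite{CHNR} found deterministic equivalents for the ESD when $M=0$ and $s_{ij}=O(1/n)$, under moment and irreducibility assumptions. Han and Song \cite{HS} recently treated general profiles with $\max s_{ij}\to0$, for diagonal $M$ and entry laws obeying a Dini condition which excludes atoms. For expanding profiles, Theorem \ref{thm:main} removes both restrictions. In particular, it gives a sufficient condition in Tikhomirov's problem \cite[Problem 8]{Tik} of finding the profiles for which the circular law holds with every entry law.

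\begin{corollary}\label{cor:circ}
Let $S$ be doubly stochastic, satisfy (A3), and have $\max s_{ij}\to0$. Let $\xi_{ij}$ be independent copies of any fixed complex random variable of mean zero and variance one. Then the ESD of $(\sqrt{s_{ij}}\,\xi_{ij})$ converges in probability to the uniform measure on the unit disc.
\end{corollary}

For example, this covers random signs on any deterministic $d$-regular digraph whose second singular value is at most $2d/5$, with $d\to\infty$ arbitrarily slowly.

\begin{remark}
Condition (A3) cannot simply be dropped. Han and Song \cite[Appendix A]{HS} construct doubly stochastic profiles with $\max s_{ij}\to0$ for which a three-point entry law gives the limit $\delta_0$, while Gaussian entries give the circular law. We do not claim that (A3) is necessary. It excludes bands of width $o(n)$, for which circular laws are proved in \cite{Han,HS} under other assumptions.
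\end{remark}

\noindent\textbf{Notation:} We write $[n]=\{1,\dots,n\}$ and $A-z$ for $A-z\,\mathrm{Id}$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. For $B\subset[n]$, $\C^B$ is the space of vectors supported on $B$, $v_B$ is the projection of $v$ to $\C^B$, and $Z_{BB}$ is the principal submatrix of $Z$ on $B$. The orthogonal projection onto a subspace $V$ is $\Pi_V$. The transpose and adjoint of $Z$ are $Z^\tp$ and $Z^*$.

\section{Anti-concentration for vector-valued sums with small summands}\label{sec:anti}

Under (A2), a single entry may be constant with overwhelming probability. A sum of many entries is nevertheless anti-concentrated, and the following quantity measures by how much.

\begin{definition}[Truncated variance]
For a complex random variable $\xi$ and $\epsilon>0$, let
\[
q_\epsilon(\xi):=\tfrac12\,\E\big[|\widetilde\xi|^2\one\{|\widetilde\xi|\le2\epsilon\}\big].
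\]
\end{definition}

The next bound is a form of the Kolmogorov--Rogozin inequality. We give the proof, which follows Esseen's method \cite{Esseen}, because we need a constant independent of the dimension.

\begin{proposition}\label{prop:anti}
Let $\xi_1,\dots,\xi_n$ be independent complex random variables and let $v_1,\dots,v_n\in\C^m$. Suppose that $\sum_{j:\|v_j\|\ge1}q_\epsilon(\xi_j)\ge\nu>0$. Then, for all $r\ge\epsilon$,
\[
\Pr\Big(\Big\|\sum_j\xi_jv_j\Big\|\le r\Big)\le\frac{C_0r}{\sqrt\nu},
\]
where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Regard $Y:=r^{-1}\sum_j\xi_jv_j$ as a vector in $\R^{2m}$, and let $g$ be an independent standard Gaussian vector in that space. Let $\Lambda$ be half the sum of the laws of the vectors $\widetilde{\xi_j}v_j/r$. Applying $x\le e^{-(1-x^2)/2}$ to the modulus of the characteristic function of each summand gives
\[
e^{-1/2}\Pr(\|Y\|\le1)\le\E e^{-\|Y\|^2/2}=\E_g\E_Ye^{\mathrm{i}g\cdot Y}\le\E_g\exp\Big(-\int\big(1-\cos(g\cdot y)\big)\,d\Lambda(y)\Big).
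\]
Put $L:=\int\min(1,\|y\|^2)\,d\Lambda(y)$. If $\|v_j\|\ge1$ and $|\widetilde{\xi_j}|\le2\epsilon$, then $\min(1,\|\widetilde{\xi_j}v_j/r\|^2)\ge|\widetilde{\xi_j}|^2/(4r^2)$. Hence $L\ge\nu/(4r^2)$.

By Jensen's inequality for the probability measure $L^{-1}\min(1,\|y\|^2)\,d\Lambda(y)$, the last expectation is at most
\[
\sup_{a>0}\int_\R\exp\Big(-\frac{L(1-\cos ax)}{\min(1,a^2)}\Big)\varphi(x)\,dx,
\]
where $\varphi$ is the standard normal density. Split $\R$ into the intervals $\{x:|ax-2\pi k|\le\pi\}$, $k\in\mathbb Z$. On the $k$th interval, $1-\cos ax\ge2(ax-2\pi k)^2/\pi^2$, so the exponential has integral $O(\min(1,a)/(a\sqrt L))$ there. The suprema of $\varphi$ over these intervals sum to $O(1+a)$. Since $\min(1,a)(1+a)/a\le2$, the supremum above is $O(L^{-1/2})$.
\end{proof}

We now fix parameters for the proof of Theorem \ref{thm:small}. By (A2), there is a sequence $\epsilon_n\to0$ such that
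\begin{equation}\label{eq:ell}
\ell_{ij}:=\E\big[|X_{ij}|^2\one\{|X_{ij}|>\epsilon_n\}\big]\qquad\text{satisfies}\qquad\sum_{i,j}\ell_{ij}=o(n).
\end{equation}
Let $q_{ij}:=q_{\epsilon_n}(A_{ij})$. These numbers are unchanged if $A$ is replaced by $A-z$. From $|x-x'|\le2\max(|x|,|x'|)$ we get $0\le s_{ij}-q_{ij}\le4\ell_{ij}$. Therefore (A3) also holds with $q_{ij}$ in place of $s_{ij}$.

Fix a sufficiently small $\gamma\in(0,1/10)$, and let $\nu$ be the corresponding constant in (A3) for $(q_{ij})$. Define
\[
\Gamma(J):=\Big\{i\in[n]:\sum_{j\in J}q_{ij}\ge\nu\Big\}.
\]
These are the rows to which Proposition \ref{prop:anti} applies when $\|v_j\|\ge1$ for all $j\in J$. From now on $n$ is sufficiently large, and the threshold never depends on $z$.

\begin{lemma}\label{lem:expand}
If $|J|\ge\gamma n$, then $|\Gamma(J)|\ge\min(|J|,n/2)+4\gamma n$.
\end{lemma}

\begin{proof}
For $I:=\Gamma(J)^c$, the sum of $q_{ij}$ over $I\times J$ is less than $\nu n$. So either $|I|<\gamma n$ or $|I|+|J|<(1-4\gamma)n$. In the first case $|\Gamma(J)|>(1-\gamma)n\ge n/2+4\gamma n$. In the second, $|\Gamma(J)|>|J|+4\gamma n$.
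\end{proof}

\section{Proof of Theorem \ref{thm:small}}

Call a subspace $V\subset\C^n$ \emph{$\eta$-null} for $Z$ if $\|Zv\|\le\eta\|v\|$ for all $v\in V$. By the min-max principle, $N(Z,\eta)$ is the largest dimension of such a subspace. For $\beta>0$, let
\[
\supp_\beta V:=\{j:|v_j|>\beta\|v\|\text{ for some }v\in V\}=\{j:\|\Pi_Ve_j\|>\beta\}.
\]
We first bound the dimension of null subspaces for which this set has at most $n/2$ elements (Proposition \ref{prop:local}). We then show that the remaining small singular values are rare (Proposition \ref{prop:deloc}). The two steps correspond to the compressible and incompressible cases of Rudelson and Vershynin \cite{RV}.

Given $c\in(0,1)$, a set $I$ of rows and a set $B$ of columns, define the set of \emph{dependent columns}
\[
\Dep(Z;I,B):=\{j\in B:\ \|(Zv)_I\|<c\text{ for some }v\in\C^B\text{ with }v_j=1\}.
\]
This set increases with $B$ and decreases with $I$. Directly from the definition,
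\begin{equation}\label{eq:free}
c|v_j|\le\|Zv\|\qquad\text{for all }v\in\C^B\text{ and }j\notin\Dep(Z;I,B).
\end{equation}

The next proposition is a metric version of a classical argument (see \cite{KKS}), in which a few rows determine a null vector and the other rows are tested against it. We choose the determining rows by maximizing a volume, a standard device in subset selection \cite{dHM}.

\begin{proposition}\label{prop:dep}
There is $c=c(\gamma,\nu)\in(0,1)$ such that, for each $z\in\C$, the following event $\mathcal E_z$ has probability at least $1-e^{-n}$: for all $I,B\subset[n]$,
\begin{equation}\label{eq:dep}
\big|\Gamma(\Dep(A-z;I,B))\cap I\big|\le|B|+\gamma n/2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z:=A-z$ and $h:=\lfloor\gamma n/4\rfloor$. We need only consider pairs with $B\neq\emptyset$ and $|I|>|B|+h$. Write $x_i$ for the $i$th row of $Z$ restricted to $B$. For $R\subset[n]$ and $\tau>0$, put
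\[
\Sigma_R:=\tau\,\mathrm{Id}+\sum_{k\in R}x_k^*x_k .
\]
Say that $i\notin R$ is \emph{dominated} by $(R,B)$ if
\[
|x_iv|^2\le(4/\gamma)\|(Zv)_R\|^2\qquad\text{for all }v\in\C^B.
\]

\emph{Step 1: there is $R\subset I$ of size $|B|+h$ such that every $i\in I\setminus R$ is dominated by $(R,B)$.}
Fix $\tau$, and choose $R\subset I$ of this size to maximize $\det\Sigma_R$. Take $i\in I\setminus R$, let $R':=R\cup\{i\}$, and set $w_k:=x_k\Sigma_{R'}^{-1}x_k^*$ for $k\in R'$. Then
\[
\sum_{k\in R'}w_k\le|B|,\qquad\det\Sigma_{R'\setminus\{k\}}=(1-w_k)\det\Sigma_{R'}.
\]
By maximality, $w_i$ is the smallest of the $w_k$, so $w_i\le|B|/(|B|+h+1)$. Consequently
\[
x_i\Sigma_R^{-1}x_i^*=\frac{w_i}{1-w_i}\le\frac{|B|}{h+1}\le\frac4\gamma .
\]
By Cauchy--Schwarz, $|x_iv|^2\le(4/\gamma)(\|(Zv)_R\|^2+\tau\|v\|^2)$ for $v\in\C^B$. Some set $R$ is chosen along a sequence $\tau\to0$, and this set has the required property.

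\emph{Step 2: the union bound.}
Suppose that \eqref{eq:dep} fails for $(I,B)$, and take $R$ from Step 1. Since $\Dep(Z;I,B)\subset\Dep(Z;R,B)$, more than $\gamma n/4$ indices in $\Gamma(\Dep(Z;R,B))\setminus R$ are dominated by $(R,B)$. We bound the probability of this last event for fixed $R$ and $B$.

Condition on the rows in $R$, which determine $J:=\Dep(Z;R,B)$. For sufficiently small $\tau$, each $j\in J$ has a vector $v\in\C^B$ with $v_j=1$ and $v^*\Sigma_Rv<c^2$. Since $|v_j|^2\le(\Sigma_R^{-1})_{jj}\,v^*\Sigma_Rv$, the rows of $W:=c\,\Sigma_R^{-1/2}$ indexed by $J$ have norm at least $1$. On the other hand, a dominated index $i$ satisfies $\|x_iW\|\le2c/\sqrt\gamma$.

For large $n$ we have $\epsilon_n\le2c/\sqrt\gamma$. By Proposition \ref{prop:anti}, each $i\in\Gamma(J)\setminus R$ is then dominated with conditional probability at most $p:=2C_0c/\sqrt{\gamma\nu}$. These events are conditionally independent. Summing over $R$, $B$ and the set of dominated indices gives
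\[
\Pr(\mathcal E_z^c)\le8^np^{\gamma n/4}\le e^{-n},
\]
provided $c$ is small enough in terms of $\gamma$ and $\nu$.
\end{proof}

Fix this $c$, and define two maps on subsets of $[n]$:
\[
\kappa_z(B):=\Dep(A-z;[n],B),\qquad\kappa(B):=\Dep(A-z;B^c,B).
\]
Both are monotone and send each set to a subset of itself. \emph{The map $\kappa$ does not depend on $z$}, because $((A-z)v)_{B^c}=(Av)_{B^c}$ for $v\in\C^B$. On $\mathcal E_z$ we have
\begin{align}
|B|\le n/2\quad&\Longrightarrow\quad|\kappa_z(B)|\le\max(\gamma n,\,|B|-\gamma n),\label{eq:shrink1}\\
|B|\le2\gamma n\quad&\Longrightarrow\quad|\kappa(B)|\le\gamma n.\label{eq:shrink2}
\end{align}
For \eqref{eq:shrink1}, if $|\kappa_z(B)|\ge\gamma n$, then Lemma \ref{lem:expand} and \eqref{eq:dep} give $|\kappa_z(B)|+4\gamma n\le|B|+\gamma n/2$. For \eqref{eq:shrink2}, the bound \eqref{eq:dep} gives $|\Gamma(\kappa(B))|\le2|B|+\gamma n/2<5\gamma n$, and Lemma \ref{lem:expand} applies again.

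The following combinatorial lemma shows that iterating $\kappa$ drives all small sets towards a single small set. The merging step is the one used to prove Kraft's inequality for prefix codes.

\begin{lemma}[A common exceptional set]\label{lem:kraft}
Let $a>0$, and let $\kappa$ be a monotone map on subsets of $[n]$ with $\kappa(B)\subset B$. Suppose that $|\kappa(B)|\le a$ whenever $|B|\le2a$. Then there is $U\subset[n]$ with $|U|\le a$ such that the iterates of $\kappa$ satisfy
\[
|\kappa^r(B)\setminus U|\le2^{1-r}a\qquad\text{whenever }|B|\le a\text{ and }1\le r\le n .
\]
\end{lemma}

\begin{proof}
Consider lists $(B_1,r_1),\dots,(B_m,r_m)$ with $|B_l|\le a$ and integers $0\le r_l\le n$. The \emph{weight} of a list is $w:=\sum_l2^{-r_l}$, and its \emph{union} is $\bigcup_l\kappa^{r_l}(B_l)$. Call a list admissible if $w\le1$.

We claim that the union of an admissible list has at most $a$ elements. We use induction on $\sum_lr_l$. The claim is clear if $m\le1$. If $m\ge2$, then $r:=\max_lr_l\ge1$, and there are two cases.
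\begin{itemize}
\item If the maximum is attained twice, say $r_1=r_2=r$, replace these two pairs by $(\kappa(B_1\cup B_2),r-1)$. The new set has at most $a$ elements and the weight is unchanged.
\item If the maximum is attained once, lower it to $r-1$. The other terms of the weight sum to a multiple of $2^{1-r}$ which is less than $1$, so the new weight is at most $1$.
\end{itemize}
In both cases the new list is admissible, $\sum_lr_l$ decreases, and the union can only grow. This proves the claim.

There are finitely many admissible lists. Choose one that maximizes $|U|-2aw$, where $U$ is its union. Comparison with the empty list shows that $w\le1/2$. Appending a pair $(B,r)$ as in the statement therefore gives another admissible list, and maximality yields $|\kappa^r(B)\setminus U|\le2a\cdot2^{-r}$.
\end{proof}

If \eqref{eq:shrink2} holds, let $U$ be a set given by Lemma \ref{lem:kraft} with $a=\gamma n$, chosen from the map $\kappa$ by a fixed rule. Otherwise let $U:=\emptyset$. Thus $U$ is a function of $A$ alone, and $|U|\le\gamma n$.

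To move a null subspace into $\C^U$, we repeatedly discard coordinates on which it is small. Only the Hilbert--Schmidt norm is needed for this.

\begin{lemma}\label{lem:restrict}
Let $H,L\ge1$ and $0<\beta\le1/(2L)$, and suppose that $\|Z\|_{\HS}^2\le Hn$. If $V$ is $\beta$-null for $Z$ and $\supp_\beta V\subset B$, then $\C^B$ contains a $4L^2\beta$-null subspace of dimension at least $\dim V-2Hn/L^2$.
\end{lemma}

\begin{proof}
The map $v\mapsto v_{B^c}$ on $V$ has squared Hilbert--Schmidt norm $\sum_{j\notin B}\|\Pi_Ve_j\|^2\le n\beta^2$. So at most $n/L^2$ of its singular values exceed $L\beta$. Likewise, at most $Hn/L^2$ singular values of $Z$ exceed $L$. Hence, on a subspace of $V$ of codimension at most $2Hn/L^2$,
\[
\|v_{B^c}\|\le L\beta\|v\|\qquad\text{and}\qquad\|Zv_{B^c}\|\le L\|v_{B^c}\|.
\]
On this subspace $\|v_B\|\ge\|v\|/2$, and $\|Zv_B\|\le(1+L^2)\beta\|v\|\le4L^2\beta\|v_B\|$. Its image under the injective map $v\mapsto v_B$ is the required subspace.
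\end{proof}

Fix $H\ge1$ and put $\psi(t):=6H\,2^{-\sqrt t/10}$.

\begin{proposition}[Localized subspaces]\label{prop:local}
There is $t_0=t_0(\gamma,c)$ with the following property. Suppose that $\mathcal E_z$ holds and that $Z:=A-z$ has $\|Z\|_{\HS}^2\le Hn$. Let $t_0\le t\le n$ and $\beta:=e^{-t/4}$. If $V$ is $\beta$-null for $Z$ and $|\supp_\beta V|\le n/2$, then
\[
\dim V\le N(Z_{UU},e^{-t/8})+n\psi(t).
\]
\end{proposition}

\begin{proof}
Let $r_0:=\lceil1/\gamma\rceil$, $r:=\lfloor\sqrt t/10\rfloor$ and $L:=2^r$. Starting from $B_0:=\supp_\beta V$, define
\[
B_{l+1}:=\begin{cases}\kappa_z(B_l),&0\le l<r_0,\\ \kappa(B_l),&r_0\le l<r_0+r.\end{cases}
\]
By \eqref{eq:shrink1}, $|B_{r_0}|\le\gamma n$. By the choice of $U$, it follows that $|B_{r_0+r}\setminus U|\le2^{-r}n$.

Set $\beta_l:=(4L^2/c)^l\beta$. For $t_0$ large we have $r\ge r_0+1$ and $4/c\le L$, and for all $l\le r_0+r+1$,
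\[
\beta_l\le2^{6r^2}e^{-t/4}\le e^{-t/8}\le\frac1{2L}.
\]
We claim that, for $0\le l\le r_0+r$, the space $\C^{B_l}$ contains a $c\beta_{l+1}$-null subspace $V_l$ with
\[
\dim V_l\ge\dim V-2(l+1)Hn/L^2 .
\]
For $l=0$, this is Lemma \ref{lem:restrict}. Given $V_l$ with $l<r_0+r$, inequality \eqref{eq:free} shows that $|v_j|\le\beta_{l+1}\|v\|$ for all $v\in V_l$ and $j\notin B_{l+1}$. Thus $V_l$ is $\beta_{l+1}$-null and $\supp_{\beta_{l+1}}V_l\subset B_{l+1}$. Since $4L^2\beta_{l+1}=c\beta_{l+2}$, Lemma \ref{lem:restrict} provides $V_{l+1}$.

The space $V_{r_0+r}\cap\C^U$ is $e^{-t/8}$-null for $Z$, and hence for $Z_{UU}$. Its dimension is at least
\[
\dim V-4rHn\,4^{-r}-2^{-r}n\ge\dim V-3Hn\,2^{-r}\ge\dim V-n\psi(t).\qedhere
\]
\end{proof}

Our assumptions are invariant under transposition. Applying the construction to $A^\tp$ gives events $\mathcal E'_z$ and a set $U'$, which is again a function of $A$ alone. For $Z=A-z$, define
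\begin{align*}
\mathcal G_z&:=\mathcal E_z\cap\mathcal E_z'\cap\{\|Z\|_{\HS}^2\le Hn\},\\
k(t)&:=N(Z_{UU},e^{-t/8})+N(Z_{U'U'},e^{-t/8})+\lfloor n\psi(t)\rfloor .
\end{align*}
On $\mathcal G_z$, for $t_0\le t\le n$ and $\beta=e^{-t/4}$, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:spread}
V\text{ is $\beta$-null for $Z$ or for $Z^\tp$, and }\dim V>k(t)\quad\Longrightarrow\quad|\supp_\beta V|>n/2 .
\end{equation}

The next proof iterates the averaging behind the invertibility-via-distance lemma of \cite{RV}. Related arguments involving several rows appear in \cite{Nguyen,SSS}.

\begin{proposition}[The remaining singular values]\label{prop:deloc}
Let $\rho(t):=C_0(\epsilon_n+4e^{-t/2})/(\gamma\sqrt\nu)$. For every $z\in\C$, $t\in[t_0,n]$ and integer $m\ge1$,
\[
\Pr\big(\mathcal G_z\text{ and }N(Z,e^{-t})\ge k(t)+m\big)\le\rho(t)^m .
\]
\end{proposition}

\begin{proof}
Let $\eta:=e^{-t}$ and $\beta:=e^{-t/4}$. Write $Z_i$ for the $i$th row of $Z$, and $Z^I$ for $Z$ with the rows in $I$ replaced by zero. Define
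\[
W_I:=\eta\big((Z^I)^*Z^I+\eta^2\big)^{-1/2},\qquad\text{so that}\qquad\|W_I\|\le1,\quad\|Z^IW_I\|\le\eta .
\]
Let $J_I$ index the rows of $W_I$ of norm at least $\beta/2$. Both $W_I$ and $J_I$ are determined by the rows of $Z$ outside $I$.

For a sequence $(i_1,\dots,i_m)$ of distinct indices, put $I_l:=\{i_1,\dots,i_l\}$. Call the sequence \emph{redundant} if, for every $l\le m$,
\begin{equation}\label{eq:redundant}
i_l\in\Gamma(J_{I_l})\qquad\text{and}\qquad\|Z_{i_l}W_{I_l}\|\le2\eta/\beta .
\end{equation}
Fix a sequence. Expose the rows outside $I_m$, and then the rows $i_m,i_{m-1},\dots,i_1$ in this order. The matrix $W_{I_l}$ is known just before row $i_l$ is exposed. Apply Proposition \ref{prop:anti} to the rows of $2W_{I_l}/\beta$, with radius $\epsilon_n+4\eta/\beta^2$. This shows that \eqref{eq:redundant} has conditional probability at most $\gamma\rho(t)$. The expected number of redundant sequences is therefore at most $(\gamma n\rho(t))^m$.

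By Markov's inequality, it suffices to find at least $(\gamma n)^m$ redundant sequences on the event in the statement. Let $V$ be spanned by the right singular vectors of $Z$ with singular value at most $\eta$, and let $V'$ be the corresponding space for $Z^\tp$. Both have dimension at least $k(t)+m$.

By \eqref{eq:spread}, the set $J:=\supp_\beta V$ has more than $n/2$ elements. So $|\Gamma(J)|\ge n/2+4\gamma n$ by Lemma \ref{lem:expand}. For every $I$ we have $(Z^I)^*Z^I\preceq Z^*Z$, and hence
\[
W_I^2\succeq\eta^2(Z^*Z+\eta^2)^{-1}\succeq\tfrac12\Pi_V .
\]
Comparing diagonal entries shows that $J\subset J_I$.

Suppose that $i_1,\dots,i_{l-1}$ have been chosen, where $l\le m$. The vectors of $V'$ which vanish at these indices form a subspace $V'_l$ of dimension greater than $k(t)$. By \eqref{eq:spread}, there are at least $\gamma n$ choices of
\[
i_l\in\Gamma(J)\cap\supp_\beta V'_l ,
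\]
all different from the earlier indices. For each choice, there is a unit vector $u\in V_l'$ with $|u_{i_l}|>\beta$. Since $u$ vanishes on $I_{l-1}$,
\[
u_{i_l}Z_{i_l}W_{I_l}=u^\tp ZW_{I_l}-u^\tp Z^{I_l}W_{I_l}.
\]
Both terms on the right have norm at most $\eta$, so \eqref{eq:redundant} holds. This produces the required sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We may assume that $\delta<1$. Let $Z:=A-\zeta$. By (A1), $\E\|Z\|_{\HS}^2\le K_1n$ for some $K_1=K_1(K,\D)\ge1$. Take $H:=K_1/\gamma$. The estimates above are uniform in $z$, so we may apply them conditionally on $\zeta$. In particular, $\Pr(\mathcal G_\zeta^c)\le\gamma+2e^{-n}$.

We first bound $\Delta:=D_0(Z_{UU})+D_0(Z_{U'U'})$. With $\lambda$ running over the eigenvalues of $A_{UU}$,
\[
D_0(Z_{UU})=\sum_k\log^+\sigma_k(Z_{UU})-\log|\det Z_{UU}|\le\sqrt{\gamma n}\,\|Z\|_{\HS}+\sum_\lambda\log^+\frac1{|\lambda-\zeta|}.
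\]
There are at most $\gamma n$ such eigenvalues. They are independent of $\zeta$, because $U$ is a function of $A$. As $\log^+(1/|w|)$ is integrable over $\C$, the last sum has expectation $O_\D(\gamma n)$. The same holds for $U'$. Therefore
\[
\E\Delta\le C_1\sqrt\gamma\,n,
\]
where $C_1$ depends only on $K$ and $\D$. So $\Delta<\delta n/16$ except with probability $16C_1\sqrt\gamma/\delta$.

Suppose that $\mathcal G_\zeta$ holds and $\Delta<\delta n/16$. Then neither principal submatrix has a singular value at most $e^{-n/8}$. Also $n\psi(n)<1$ for large $n$, so $k(n)=0$. By Proposition \ref{prop:deloc} with $t=n$ and $m=1$, we have $N(Z,e^{-n})=0$ outside a further event of probability at most $\rho(n)=o(1)$. In that case, for $t_0\le T\le n$,
\[
D_T(Z)=\int_T^nN(Z,e^{-t})\,dt\le8\Delta+n\int_T^\infty\psi(t)\,dt+\int_T^n\big(N(Z,e^{-t})-k(t)\big)_+\,dt .
\]
The first term is less than $\delta n/2$. Choose $T$, independently of $n$, so large that the second term is at most $\delta n/4$, and that $\rho(t)\le1/2$ for all $t\ge T$ and all large $n$. Summing Proposition \ref{prop:deloc} over $m$ gives
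\[
\E\Big[\one_{\mathcal G_\zeta}\int_T^n\big(N(Z,e^{-t})-k(t)\big)_+\,dt\Big]\le2\int_T^n\rho(t)\,dt=O_{\gamma,\nu}(\epsilon_nn+1)=o(n).
\]
By Markov's inequality, for all sufficiently large $T$,
\[
\limsup_{n\to\infty}\Pr(D_T(Z)>\delta n)\le\gamma+16C_1\sqrt\gamma/\delta .
\]
Letting $T\to\infty$ and then $\gamma\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $\eta>0$, let $F_\eta(Z):=\log\det(Z^*Z+\eta^2)$. Given Theorem \ref{thm:small}, it remains to compare these regularized determinants.

\begin{proposition}\label{prop:reg}
Let $A$ and $A'$ be as in Theorem \ref{thm:main}. For fixed $z\in\C$ and $\eta>0$,
\[
n^{-1}\big(F_\eta(A-z)-F_\eta(A'-z)\big)\to0\qquad\text{in probability.}
\]
\end{proposition}

We first deduce the theorem, following the proof of the replacement principle in \cite{TVK}.

\begin{proof}[Proposition \ref{prop:reg} implies Theorem \ref{thm:main}]
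Let $\eta:=e^{-2T}$. Treating separately the singular values above and below $e^{-T}$, we get
\[
0\le F_\eta(Z)-\log|\det Z|^2=\sum_k\log\Big(1+\frac{\eta^2}{\sigma_k(Z)^2}\Big)\le ne^{-2T}+2D_T(Z).
\]
Put $u_A(z):=n^{-1}\log|\det(A-z)|$. Let $\zeta$ be uniform on a disc $\D$ and independent of $(A,A')$. Proposition \ref{prop:reg} also holds at $z=\zeta$, by dominated convergence. Combining it with Theorem \ref{thm:small} for both matrices, and taking $T$ large, we find that $u_A(\zeta)-u_{A'}(\zeta)\to0$ in probability.

For every $\lambda\in\C$ we have $\E\log^2|\lambda-\zeta|\le C_\D(1+|\lambda|^2)$. Cauchy--Schwarz and Schur's inequality $\sum_k|\lambda_k|^2\le\|A\|_{\HS}^2$ then give $\E\,u_A(\zeta)^2=O(1)$, and likewise for $A'$. Hence $\E|u_A(\zeta)-u_{A'}(\zeta)|\to0$. For smooth $\phi$ supported in $\D$,
\[
\int\phi\,d\mu_A-\int\phi\,d\mu_{A'}=\frac1{2\pi}\int_\D\nabla^2\phi(z)\,\big(u_A(z)-u_{A'}(z)\big)\,d^2z ,
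\]
and this tends to zero in $L^1$. The disc $\D$ is arbitrary. Since $\E\int|w|^2\,d\mu_A(w)$ and $\E\int|w|^2\,d\mu_{A'}(w)$ are bounded, the conclusion extends to all bounded continuous $\phi$.
\end{proof}

The proposition follows from Lindeberg's replacement method, as used in \cite{Chatterjee} and \cite[Appendix C]{TVK}. We give the details because the variances need not be $O(1/n)$ and the moments $\E X_{ij}^2$ need not match.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Implied constants may depend on $\eta$ and $K$. Write $j':=n+j$ and
\[
G(Z):=\begin{pmatrix}-\mathrm i\eta&Z\\Z^*&-\mathrm i\eta\end{pmatrix}^{-1},\qquad g_{ij}(Z):=|G_{ij'}|^2+|G_{j'i}|^2 .
\]
Then $\|G\|\le1/\eta$ and $F_\eta=-\log|\det G|$. In particular, $g_{ij}=O(1)$ and $\sum_{i,j}g_{ij}\le\|G\|_{\HS}^2=O(n)$.

Adding $w$ to the $(i,j)$ entry of $Z$ adds $E:=we_ie_{j'}^\tp+\bar we_{j'}e_i^\tp$ to $G^{-1}$. The $k$th derivative of $F_\eta$ in this direction is $(-1)^{k-1}(k-1)!\,\Re\tr(GE)^k$, which is $O(|w|^k)$ for $k\le3$. The case $k=1$ and the Efron--Stein inequality show that $F_\eta(A-z)$ and $F_\eta(A'-z)$ have variance $O(\sum s_{ij})=O(n)$. So it suffices to show that their expectations differ by $o(n)$.

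Since $\tr(GE)^2=2|w|^2G_{ii}G_{j'j'}+w^2G_{j'i}^2+\bar w^2G_{ij'}^2$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
F_\eta(Z+we_ie_j^\tp)=F_\eta(Z)+\Re\tr(GE)-|w|^2\Re(G_{ii}G_{j'j'})+O\big(|w|^2g_{ij}(Z)+\min(|w|^2,|w|^3)\big).
\end{equation}
Let $X':=A'-M$, which we may now take to be independent of $X$. Choose $\epsilon_n\to0$ so that \eqref{eq:ell} holds for both matrices, and let $\ell_{ij}$ now denote the sum of the two truncated moments. Then
\[
s_{ij}\le\epsilon_n^2+\ell_{ij},\qquad\E\min(|X_{ij}|^2,|X_{ij}|^3)\le\epsilon_ns_{ij}+\ell_{ij},
\]
and the second bound also holds for $X'$.

For $\tau\in[0,1]$, form $X^\tau$ by taking each entry, independently, from $X'$ with probability $\tau$ and from $X$ otherwise. Let $Z^\tau:=M-z+X^\tau$, and let $Z^{\tau,ij}$ be the same matrix with $X^\tau_{ij}$ replaced by zero. Then
\[
\frac d{d\tau}\E F_\eta(Z^\tau)=\sum_{i,j}\E\big[F_\eta(Z^{\tau,ij}+X'_{ij}e_ie_j^\tp)-F_\eta(Z^{\tau,ij}+X_{ij}e_ie_j^\tp)\big].
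\]
Expand each term by \eqref{eq:taylor} at $Z^{\tau,ij}$. The explicit terms cancel in expectation, because $X_{ij}$ and $X'_{ij}$ are centered, have equal variance, and are independent of $Z^{\tau,ij}$. By the resolvent identity,
\[
g_{ij}(Z^{\tau,ij})\le g_{ij}(Z^\tau)+O\big(\min(1,|X_{ij}^\tau|)\big).
\]
The derivative is therefore bounded in absolute value by a constant times
\[
\sum_{i,j}\Big(s_{ij}\,\E g_{ij}(Z^\tau)+s_{ij}\min(1,\sqrt{s_{ij}})+\epsilon_ns_{ij}+\ell_{ij}\Big).
\]
The first terms sum to $O(\epsilon_n^2n+\sum\ell_{ij})$. The second term is at most $\sqrt2\,\epsilon_ns_{ij}$ if $s_{ij}\le2\epsilon_n^2$, and at most $2\ell_{ij}$ otherwise. Hence the whole sum is $o(n)$, uniformly in $\tau$. Integrating over $\tau$ finishes the proof.
\end{proof}

We end with the examples and corollaries from the introduction.

\begin{lemma}\label{lem:examples}
Each of the conditions (a), (b) and (c) implies (A3).
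\end{lemma}

\begin{proof}
Let $I$ and $J$ be as in (A3). In case (a), $S(I,J)\ge\alpha(\gamma^2-o(1))n$.

In case (b), split $[n]$ into $m:=\lceil3/\theta\rceil$ intervals whose lengths differ by at most one. Call an interval $I$-heavy if it contains at least $\gamma n/m$ points of $I$, and define $J$-heavy in the same way. Both kinds exist. If no interval is of both kinds and some interval is of neither, then $|I|+|J|\le n-\lfloor n/m\rfloor+2\gamma n$. This is impossible for $\gamma<1/(7m)$ and large $n$. So some $I$-heavy interval equals or is adjacent to a $J$-heavy one, and $S(I,J)\ge\alpha\gamma^2n/m^2$.

In case (c), let $a:=|I|/n$ and $b:=|J|/n$, and take $\gamma\le1/25$. From $(a-\gamma)(b-\gamma)\ge0$ we get $ab\ge\gamma(1-5\gamma)\ge4\gamma/5$. Thus $(1-a)(1-b)\le ab+4\gamma\le6ab$. Splitting the indicators of $I$ and $J$ into their constant and mean-zero parts gives
\[
\frac{S(I,J)}n\ge ab-\frac25\sqrt{ab(1-a)(1-b)}\ge\Big(1-\frac{2\sqrt6}5\Big)\gamma^2>0.\qedhere
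\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:sparse} and \ref{cor:circ}]
In Corollary \ref{cor:sparse}, both matrices have $s_{ij}=1/n$, so (A1) and (A3) hold. For the sparse matrix, the expression in (A2) equals $\E[|\xi_{11}|^2\one\{|\xi_{11}|>\epsilon\sqrt{np_n}\}]$, which tends to zero. The Gaussian matrix is covered by the same computation with $p_n=1$. Theorem \ref{thm:main} now applies.

In Corollary \ref{cor:circ}, (A1) holds with $K=1$. The expression in (A2) is at most $\E[|\xi_{11}|^2\one\{|\xi_{11}|>\epsilon/\max\sqrt{s_{ij}}\}]$, which tends to zero. By Theorem \ref{thm:main}, we may take the $\xi_{ij}$ to be standard complex Gaussians. The conclusion then follows from \cite[Theorem 1.1]{HS}. That theorem gives the circular law in probability for every doubly stochastic profile with $\max s_{ij}\to0$, when the $\xi_{ij}$ are i.i.d.\ with a fixed law of mean zero, variance one and bounded density.
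\end{proof}

\end{document}
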